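\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}

\begin{document}

\title{\bf\Large A short proof of the Bondy--Vince conjecture\\ with a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling a conjecture of Bondy and Vince, Gao and Ma showed that if at most $k$ vertices of a graph have degree less than three, then $5k^2$ vertices force two cycle lengths that differ by one or two.
We give a short, self-contained proof, which also lowers the bound to a linear function of $k$.
\end{abstract}

Call two cycles a {\it good pair} if their lengths differ by one or two.
Erd\H{o}s and his coauthors asked whether minimum degree three forces a good pair.
Bondy and Vince \cite{BV} showed that it does, and that two vertices of smaller degree may be allowed once the graph has at least three vertices.
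They expected that in a large graph any fixed number of such vertices may be allowed.
(Our graphs are finite, simple and nonempty.)

\medskip

{\bf \noindent Conjecture.} (Bondy and Vince \cite{BV})
For each integer $k\geq 0$, only finitely many graphs have no good pair and at most $k$ vertices of degree less than three.

\medskip

Gao and Ma \cite{GM} proved this by showing that all such graphs have fewer than $5k^2$ vertices, and they suggested that a linear bound might hold.
Extensions of the theorem of Bondy and Vince to longer progressions of cycle lengths can be found in \cite{COY,Fan,GHLM}.

The purpose of this note is to give a simpler proof, which yields a linear bound.

\medskip

{\bf \noindent Theorem.}
Let $G$ be a graph on $n\geq 2$ vertices, at most $k$ of which have degree less than three.
If $n>16k-30$, then $G$ has a good pair.

\medskip

Since $5k^2>16k-30$ for every $k$, this contains the theorem of Gao and Ma.
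The case $k=2$ is the theorem of Bondy and Vince.
It also follows that an $n$-vertex graph of minimum degree at least three keeps a good pair after any $\lfloor n/32\rfloor$ of its edges are removed.

We borrow three ideas, although no earlier result is assumed.
Producing a good pair from two nearly opposite vertices of a non-separating cycle is due to Bondy and Vince \cite{BV}.
Deleting vertices of degree two from such a cycle in order to apply induction is the approach of Gao and Ma \cite{GM}.
(Deletions similar to ours are used for cycles of length divisible by three in \cite{CCKP}.)
Finally, our lemma adapts the maximal-bridge argument of Tutte \cite{Tutte} and of Thomassen and Toft \cite{TT}.

The main difficulty in \cite{GM} is that every second vertex of the cycle may have degree two.
It is overcome there by removing a whole sequence of cycles and studying how successive ones are joined, using lengths modulo four.
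We avoid all of this by routing the cycle through a vertex which has no neighbour of degree two.
Opposite that vertex we then find a part of the graph that can be deleted.

A vertex set is {\it connected} if it is nonempty and induces a connected subgraph.
We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.
Let $H$ be a 2-connected graph (so it has at least three vertices). We note the following.
\begin{itemize}
\item[$(*)$] If $u,x,y$ are distinct vertices and $u$ has degree at least three, then some cycle through $u$ misses $x$ or $y$.
\end{itemize}
Indeed, in a spanning tree of $H-u$, the three paths joining three neighbours of $u$ in pairs have only one common vertex, so one of these paths misses $x$ or $y$.

A {\it piece} of $H$ is a connected set $W$ such that $|N(W)|=2$ and $H-W$ is 2-connected.
Both neighbours of a piece have degree at least three in $H$.
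Given a set $U$ of vertices of degree at least three, we say that a set $S$ {\it spares} $U$ if $S$ is connected and some cycle of $H-S$ meets $U$.
If $U\neq\emptyset$, then by $(*)$ some single vertex spares $U$.

\medskip

{\bf \noindent Lemma.}
Let $H$ be a 2-connected graph and $U$ a set of vertices of degree at least three.
Let $S$ be an inclusion-maximal set sparing $U$, let $C$ be a cycle of $H-S$ meeting $U$, and put $A=N(S)$.
Then $|A|\geq 2$, $A\subseteq V(C)$, $U\subseteq N[S]$, and every component of $H-N[S]$ is a piece.

\begin{proof}
We have $|A|\geq 2$ because $H$ is 2-connected. As no vertex of $A$ can be added to $S$,
\begin{equation}\label{eq:all}
\mbox{every cycle of $H-S$ that meets $U$ contains all of $A$.}
\end{equation}
In particular $A\subseteq V(C)$, so a path starting outside $S$ cannot enter $S$ before it meets $C$.
Hence, for any $z\notin S$, every vertex of $H-S-z$ is joined to $C-z$ within $H-S-z$.
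Thus $H-S$ is 2-connected.
A vertex $u\in U\setminus N[S]$ would have degree at least three in $H-S$, and applying $(*)$ in $H-S$ with $x,y\in A$ would contradict \eqref{eq:all}.
So $U\subseteq N[S]$.

Let $W$ be a component of $H-N[S]$, so that $N(W)\subseteq A$, and pick $v\in U\cap V(C)\subseteq A$.
By \eqref{eq:all}, no cycle through $v$ lies in $W\cup\{v\}$, so $C$ has an edge $e$ at $v$ with neither end in $W$.
If $W$ had three neighbours, we could use $W$ to bypass the middle one on the path $C-e$.
This would give a cycle through $e$ that violates \eqref{eq:all}.
So, by 2-connectivity, $W$ has exactly two neighbours $x,y$.
They are joined in $H-W$ by two internally disjoint paths, namely a path through $S$ and the $x$--$y$ arc of $C$ containing $e$.
After the deletion of any vertex other than $x$ and $y$, one of these paths survives and can replace any passage through $W$.
After the deletion of $x$ or $y$, no path passes through $W$ at all.
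Therefore $H-W$ is 2-connected.
\end{proof}

{\noindent \bf Proof of Theorem.}
For a vertex set $X$, let $c(X)$ be the number of components of the subgraph it induces, and define its {\it weight} by
$$w(X)=7|X|+8c(X).$$
Adding a vertex to $X$ raises the weight by at most $15$, and by at most $7$ if that vertex has a neighbour in $X$.
The main step is to show that if $H$ is a 2-connected graph with at least four vertices and no good pair, and $B$ is its set of vertices of degree two, then
\begin{equation}\label{eq:main}
|V(H)|\leq w(B)-30.
\end{equation}

Let $H$ be a counterexample to \eqref{eq:main} with as few vertices as possible, and write $V=V(H)$.
Call a set $X\subseteq B$ {\it large} if $|X|+c(X)\geq 5$, and {\it small} otherwise.
A nonempty small set is either a pair of nonadjacent vertices or a connected set of at most three vertices.
In particular, subsets of small sets are small.
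Each component of $H[X]$ has at most two neighbours, so
\begin{equation}\label{eq:large}
|N[X]|\leq |X|+2c(X)\leq w(X)-30 \quad\mbox{ for every large } X\subseteq B.
\end{equation}
It follows that $B\neq V$, since otherwise $B$ would be large and \eqref{eq:main} would hold.

\begin{claim}\label{cl:opposite}
Let $S,C,A$ be as in the Lemma. Then $|V(C)\setminus A|\geq |A|$.
If $A$ contains $t\geq 2$ consecutive vertices of $C$, then some $t+1$ consecutive vertices of $C$ lie outside $A$.
\end{claim}

\begin{proof}
Label the vertices of $C$ in order by $\mathbb{Z}_r$, and write $r=2d+\varepsilon$ with $\varepsilon\in\{1,2\}$.
If $i$ and $i+d$ were both in $A$, then a path joining them through $S$ would form a good pair with the two arcs of $C$ between them.
So $i\in A$ implies that neither $i+d$ nor $i-d=i+d+\varepsilon$ is in $A$.
This gives the first assertion.
It also shows that if $1,\dots,t\in A$ with $t\geq 2$, then $d+1,\dots,d+t+1\notin A$.
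\end{proof}

\begin{claim}\label{cl:delete}
Every piece $W$ satisfies $w(W\cap B)<|W|+30$.
Here $30$ can be replaced by $22$ if the two neighbours of $W$ are adjacent, and by $14$ if each of them has a neighbour in $B\setminus W$.
\end{claim}

\begin{proof}
Let $N(W)=\{x,y\}$, and let $B'$ be the set of vertices of degree two in $H-W$.
The graph $H-W$ is not a triangle, since a triangle together with an $x$--$y$ path through $W$ would contain a good pair.
So, by the choice of $H$,
$$w(B)-30<|V|\leq |W|+w(B')-30.$$
As $x,y\notin B$, we have $w(B)=w(W\cap B)+w(B\setminus W)$, and therefore
$$w(W\cap B)<|W|+w(B')-w(B\setminus W).$$
Now $B'$ is obtained from $B\setminus W$ by adding a subset of $\{x,y\}$.
In the three cases this raises the weight by at most $15+15$, $15+7$ and $7+7$, respectively.
\end{proof}

\begin{claim}\label{cl:large}
If a set $S_0$ spares $V\setminus B$, then $B\setminus S_0$ is large.
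\end{claim}

\begin{proof}
Apply the Lemma with $U=V\setminus B$ and a maximal $S\supseteq S_0$, and let $X=V(C)\setminus A$.
Then $X\subseteq B\setminus S_0$, so it suffices to show that $X$ is large.
Every edge at a vertex of $X$ lies on $C$.
Hence the components of $H[X]$ are subpaths of $C$ and are components of $H-N[S]$, so they are pieces.
Also $|X|\geq|A|\geq 2$ by Claim \ref{cl:opposite}.

Suppose that $X$ is small.
If $X$ consists of two nonadjacent vertices $p,q$, then $C$ is a four-cycle and both neighbours of $p$ are adjacent to $q$.
Claim \ref{cl:delete} with $W=\{p\}$ then gives $15<1+14$, which is false.
Otherwise $X$ is a subpath of $C$ with at most three vertices.
The vertices of $A$ are then consecutive, so Claim \ref{cl:opposite} forces $|A|=2$ and $|X|=3$.
Claim \ref{cl:delete} with $W=X$ gives $29<3+22$, which is also false.
\end{proof}

\begin{claim}\label{cl:short}
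If a piece $W$ lies in $N[B]$, then $W\subseteq B$ and $|W|\leq 3$.
\end{claim}

\begin{proof}
Let $N(W)=\{x,y\}$. Since $x,y\notin B$, we have $W\subseteq N[W\cap B]$.
So $W\cap B$ is small, as otherwise \eqref{eq:large} would contradict Claim \ref{cl:delete}.
Suppose that there is a vertex $u\in W\setminus B$.
By $(*)$, some cycle through $u$ misses $x$, say, and hence lies in $W\cup\{y\}$.
The set $S_0=V\setminus(W\cup\{y\})$ is connected because $H-W$ is 2-connected, so it spares $V\setminus B$.
But $B\setminus S_0=W\cap B$ is small, contrary to Claim \ref{cl:large}.
Thus $W$ is a small subset of $B$.
\end{proof}

We can now prove \eqref{eq:main}.
As $B\neq V$, some vertex spares $V\setminus B$, so $B$ is large by Claim \ref{cl:large}.
By \eqref{eq:large} we have $|N[B]|\leq w(B)-30<|V|$.
Apply the Lemma to the nonempty set $U=V\setminus N[B]$.
The components of $H-N[S]$ are pieces lying in $N[B]$, so by Claim \ref{cl:short} each of them lies in $B$ and has at most three vertices.
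A vertex of $U$ on $C$ and its two neighbours on $C$ are outside $B$, so all three belong to $A$.
By Claim \ref{cl:opposite}, some four consecutive vertices of $C$ lie outside $A$.
These belong to a single component of $H-N[S]$, a contradiction. This proves \eqref{eq:main}.

It remains to pass to an arbitrary graph $G$ with $n\geq 2$ vertices and no good pair.
Joining two components by an edge creates no cycle and lowers no degree, so we may assume that $G$ is connected.
Let $b$ be the number of vertices of degree at most two, and $m$ the number of vertices of degree at least two.
We show by induction on $n$ that
\begin{equation}\label{eq:blocks}
m\leq 15(b-2).
\end{equation}
This is clear for $K_2$ and $K_3$.
For larger 2-connected graphs it follows from \eqref{eq:main}, since $w(B)\leq 15|B|$.
Otherwise $G$ is the union of two smaller connected graphs $G_1,G_2$, each with at least two vertices, which share only a cut-vertex $z$.
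Define $b_i$ and $m_i$ for $G_i$ in the same way.
If $z$ has degree one in both graphs, then $m=m_1+m_2+1$ and $b_1+b_2=b+1$.
If not, then $m\leq m_1+m_2$ and $b_1+b_2\leq b+2$.
In both cases \eqref{eq:blocks} follows by adding the inequalities for $G_1$ and $G_2$.
Hence $n\leq m+b\leq 16b-30\leq 16k-30$, as required. \qed

\medskip

The linear order of the bound is best possible.
Take a tree with $k\geq 2$ leaves and $k-2$ other vertices, all of degree three.
Replace each of the latter by a copy of $K_{2,3}$, attaching its three edges to the three vertices of degree two in that copy, one to each.
The resulting graph has $6k-10$ vertices, exactly $k$ of which have degree less than three, and all its cycles have length four.
We do not know whether $16k-30$ can be replaced by $6k-10$ in the Theorem.

\end{document}
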